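\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{fullth}{Theorem \ref{thm3}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Pe}{\mathbb P^{\mathcal E}}
\newcommand{\hP}{\widehat{\mathrm P}}
\newcommand{\hE}{\widehat{\mathrm E}}
\newcommand{\hN}{\widehat N}
\newcommand{\un}{\mathbf 1}
\newcommand{\Ran}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
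\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\bV}{\mathbf V}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\varnothing}

\title{Generalized range of slow random walks on trees:\\ arbitrary constraints and exact limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generalized range of a randomly biased walk on a Galton--Watson tree in the slow regime: visited vertices are counted under constraints on their local time and on the potential along their ancestral line. Andreoletti and Kagan found its logarithmic asymptotics under four assumptions on the constraints. We prove a theorem which contains theirs and needs none of these assumptions. For their leading example, the visited vertices of potential at least $r_n$, we obtain the limit law of the range itself, up to the height at which it vanishes. In a non-arithmetic environment there is a law of large numbers if $r_n=o((\log n)^2)$, and a stable limit of index $\sqrt{1-2\gamma}$ if $r_n\sim\gamma(\log n)^2$. We also show that the maximal potential reached by the walk has Gumbel fluctuations.
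\end{abstract}

\section{Introduction}

Let $\T$ be a supercritical Galton--Watson tree with root $\ro$ and offspring variable $\nu$. For $x\in\T$, let $|x|$ be its generation, $x^*$ its parent and $x_i$ its ancestor in generation $i$. We write $y\le x$ if $y$ is $x$ or an ancestor of $x$, and $x\wedge y$ for the last common ancestor. The root receives an extra parent $\ro^*\notin\T$. The potential $V$ is a branching random walk: $V(\ro)=V(\ro^*)=0$, and the families $(V(y)-V(x);\,y^*=x)$ are i.i.d. The law of the environment $\mathcal E=(\T,V)$ is $\Pb$.

Given $\mathcal E$, the walk $(X_n)$ starts at $\ro$. From $x\in\T$ it jumps to $x^*$ or to a child $y$ with probabilities proportional to $e^{-V(x)}$ and $e^{-V(y)}$, and it is reflected at $\ro^*$. Its quenched law is $\Pe$, its annealed law is $\P$, and $\P^*$ is $\P$ conditioned on the survival of $\T$. We work in the boundary case
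\begin{equation}\label{hyp0}
\Eb\Big[\sum_{|x|=1}e^{-V(x)}\Big]=1,\qquad \Eb\Big[\sum_{|x|=1}V(x)e^{-V(x)}\Big]=0,
\end{equation}
where the walk is recurrent and $|X_n|$ is of order $(\log n)^2$ \cite{HS16}.

Let $\cL^n_x=\sum_{k=0}^n\un_{\{X_k=x\}}$. Andreoletti and Chen \cite{AC} showed that the number of visited vertices is of order $n/\log n$. The number of edges crossed at least $n^b$ times was studied by Andreoletti and Diel \cite{AD}, and Chen \cite{Chen} found its exact asymptotics. Andreoletti and Kagan \cite{AK} added constraints on the potential and introduced the generalized range
\[
\Ran_n(g,f)=\sum_{x\in\T}g(\cL^n_x)f(\bV_x),\qquad \bV_x=(V(x_1),\dots,V(x_{|x|})).
\]
Here $g:\R_+\to\R_+$ is non-decreasing with $g(0)=0$, and $f:\bigcup_{k\ge1}\R^k\to\R_+$ is Borel, with $f(\bV_\ro)=0$ by convention. Their main result \cite[Theorem 1.5]{AK} gives two terms of $\log\Ran_n(g_n,f^n)$ under four assumptions (A1)--(A4).

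Our results are presented in three steps. We begin with exact limit laws for vertices of high potential. We then describe informally a theorem for arbitrary $g$ and $f$, and finally state it in full.

\subsection{First results: examples}

Throughout the paper we assume \eqref{hyp0} and the moment conditions of \cite{AK}: for some $\theta>0$ and $\delta_1\in(0,1/2)$,
\begin{align}
\Eb\Big[\sum_{|x|=1}\big(e^{-(1+\theta)V(x)}+e^{\theta V(x)}\big)\Big]&<\infty,\label{hyp1}\\
\Eb\Big[\Big(\sum_{|x|=1}(1+|V(x)|)e^{-V(x)}\Big)^2\Big]+\Eb\Big[\Big(\sum_{|x|=1}e^{-(1-\delta_1)V(x)}\Big)^2\Big]&<\infty.\label{hyp2}
\end{align}
Let $\sigma^2=\Eb[\sum_{|x|=1}V(x)^2e^{-V(x)}]$, and let $D_\infty$ be the limit of the derivative martingale $\sum_{|x|=m}V(x)e^{-V(x)}$. We call $V$ non-arithmetic if there is no $d>0$ such that it a.s.\ takes its values in $d\mathbb Z$. The next two statements involve constants $c_*,c_0\in(0,\infty)$, defined in Section \ref{sec21}, which depend only on $\Pb$. Put
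\[
Q_n=\log\frac{c_*\,n}{\log n}.
\]

\begin{theo}\label{thm1}
Let $g_n=\un_{[\beta_n,\infty)}$ and $f^n(t_1,\dots,t_k)=\un_{\{t_k\ge r_n\}}$, where $\beta_n\to\infty$ or $\beta_n\equiv1$. Put $\mathfrak c=1$ in the first case and $\mathfrak c=c_0$ in the second. Assume that
\[
\frac{\log\beta_n}{\log n}\to b\in[0,1),\qquad \frac{r_n}{(\log n)^2}\to\gamma\in[0,\infty),\qquad \liminf\frac{r_n}{\log n}>1-b .
\]
(i) Suppose that $2\gamma<1-b^2$. Let $\alpha=\sqrt{1-2\gamma}$ and
\[
\cA_n=\frac{\mathfrak c}{c_*\beta_n}\Big(1-\frac b\alpha\Big)\exp\Big(1-\frac b\alpha+\sqrt{Q_n^2-2r_n}\Big).
\]
If $V$ is non-arithmetic, then under $\P^*$
\[
\frac{\Ran_n(g_n,f^n)}{\cA_n}\ \xrightarrow{\ law\ }\ \mathcal S_\alpha,\qquad\text{where }\ \E[e^{-\lambda\mathcal S_\alpha}]=e^{-\lambda^\alpha}\quad(\lambda\ge0).
\]
If $V$ is arithmetic, this ratio is still bounded away from $0$ and $\infty$ in $\P^*$-probability.

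\noindent(ii) If $2\gamma>1-b^2$, then $\P^*(\Ran_n(g_n,f^n)=0)\to1$.
\end{theo}

When $\gamma=0$ we have $\mathcal S_1=1$, and $c_*$ cancels. For instance, if $0<b<1$, $\log n\ll r_n\ll(\log n)^2$ and $V$ is non-arithmetic, then in $\P^*$-probability
\[
\#\{x:\cL^n_x\ge n^b,\ V(x)\ge r_n\}\ \sim\ (1-b)\,e^{1-b}\,n^{-b}\exp\sqrt{\Big(\log\frac n{\log n}\Big)^2-2r_n}.
\]
The right-hand side does not depend on the law of the environment. In comparison, \cite[Theorem 1.1]{AK} treats $r_n=(\log n)^a$ with $1<a<2$, and gives $n^{1-b}\exp(-(1+o(1))r_n/\log n)$. Extrapolated to $\gamma>0$, that formula would predict the exponent $1-\gamma-b$. The true exponent is $\sqrt{1-2\gamma}-b$, and the law of large numbers fails as soon as $\gamma>0$.

The second theorem describes the threshold $\gamma=1/2$ of the ordinary range. We do not treat the corresponding window $2\gamma=1-b^2$ when $\beta_n\to\infty$.

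\begin{theo}\label{thm2}
If $V$ is non-arithmetic, then for every $t\in\R$
\[
\P^*\Big(\max_{k\le n}V(X_k)<\tfrac12(\log n)^2-\log n\,\log\log n+t\log n\Big)\longrightarrow\exp(-c_*e^{-t}).
\]
Moreover, if $T^1$ is the hitting time of $\ro^*$, then in $\Pb$-probability
\[
e^{\sqrt{2r}}\,\Pe\Big(\max_{k\le T^1}V(X_k)\ge r\Big)\xrightarrow[r\to\infty]{}\frac{4c_*}{\sigma^2}D_\infty .
\]
\end{theo}

The first orders are due to Hu and Shi \cite{HSmax}. They proved that, almost surely on survival, the maximum is $(\frac12+o(1))(\log n)^2$ and the last probability is $\exp(-(1+o(1))\sqrt{2r})$.

\subsection{A general result (informal statement)}

For $x\in\T$ let $H_x=\sum_{\ro<y\le x}e^{V(y)-V(x)}$ and $W_x=\sum_{y^*=x}e^{V(x)-V(y)}$. Given $n$, set
\[
p_x=\min\Big(1,\frac{ne^{-V(x)}}{H_x}\Big),\qquad M_x=(1+W_x)\max\big(ne^{-V(x)},H_x\big),
\]
with $p_\ro=1$. During $n$ excursions from $\ro^*$, the vertex $x$ is visited with probability of order $p_x$, and its local time is then of order $M_x$. The plain first moment $\Eb[\sum_xp_xg(M_x)f(\bV_x)]$ is in general too large, because it is carried by parts of the tree that the walk is unlikely to enter. In \cite{AK}, following \cite{HS16}, the sum is restricted to lines along which $H\le n$. This restriction does not depend on $f$, and it is too weak when the constraint is expensive. We optimize over all restrictions instead.

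Let $\cF_x$ be the $\sigma$-field generated by the families born to the vertices $y\le x$, with the usual Ulam--Harris labels. A random set $\cO\subset\T$ is \emph{regular} if it contains the ancestors of its elements and $\{x\in\cO\}\in\cF_x$ for every $x$. Its boundary $\partial\cO$ consists of the minimal elements of $\T\setminus\cO$. For $\eps\in(0,1)$ define
\begin{equation}\label{Phi}
\Phi^\eps_n(g,f)=\frac1\eps\inf\Big\{\Eb\Big[\sum_{x\in\cO}p_x\,g(M_x)f(\bV_x)\Big]:\ \cO\text{ regular},\ \Eb\Big[\sum_{x\in\partial\cO}p_x\Big]\le\eps\Big\},
\end{equation}
where both sums are limited to $|x|\le\ell_n:=\lfloor(\log n)^4\rfloor$. This number is finite, as one sees by stopping each line when $g(M_x)f(\bV_x)$ exceeds a large constant. It does not involve the walk. By the many-to-one formula it is the value of a stopping problem along a single line of descent.

\begin{theo}[Informal statement]\label{thm3}
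Whatever the constraints, with high probability $\Ran_n(g_n,f^n)$ lies between two values of $\Phi$. Their arguments differ from $(n,g_n,f^n)$ by powers of $\log n$ in the time and in the local time, and by a modification of the first $O(\log\log n)$ generations.
\end{theo}

\subsection{A general result (full statement)}

We first define the perturbations. Put $\langle s\rangle=s$ if $s\ge2$ and $\langle s\rangle=1$ otherwise, and let
\[
g^-(s)=g(\langle s\rangle),\qquad g^+(s)=g(8s\log n).
\]
By \eqref{hyp1} and Markov's inequality there is $c_2>0$ such that $\Pb(\max_{|x|\le\lceil h/c_2\rceil}|V(x)|>h)\to0$ as $h\to\infty$. As in \cite{AK}, let $m=\lceil h/c_2\rceil$ and
\[
f_h(t_1,\dots,t_k)=\inf_{\mathbf s\in[-h,h]^m}f(s_1,\dots,s_m,s_m+t_1,\dots,s_m+t_k).
\]
This function is universally measurable, which is enough for what follows. The theorem rests on the next proposition.

\begin{proposition}\label{Prop1}
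There is $c>0$ such that the following holds for all $g$, $f$, $n\ge3$ and $\eps\in(0,1)$.

\noindent Lower bound: if $t=\Phi^\eps_n(g^-,f)$ and $T^{k}$ is the time of the $k$-th visit to $\ro^*$, then
\[
\E\big[\min(t,\Ran_{T^{2n}}(g,f))\big]\ge c\,\eps t/\ell_n .
\]
Upper bound: $\P(\Ran_n(g,f)>\Phi^\eps_n(g^+,f))\le2\eps+o(1)$ as $n\to\infty$, uniformly in $g,f,\eps$.
\end{proposition}

\begin{fullth}[Full statement]
There is a constant $C_0$ with the following property. Let $\eps_n\to0$, let $C_0\log(\eps_n^{-1}\log n)\le h_n\le\frac13\log n$, and put $n'=\lfloor ne^{-2h_n}\rfloor$. Then for all sequences $(g_n)$ and $(f^n)$,
\[
\P^*\Big(\Phi^{\eps_n}_{n'}(g_n^-,f^n_{h_n})\ \le\ \Ran_n(g_n,f^n)\ \le\ \Phi^{\eps_n}_n(g_n^+,f^n)\Big)\longrightarrow1 .
\]
\end{fullth}

One may take $\eps_n=1/\log n$ and $h_n=2C_0\log\log n$. The functions $f^n$ need not be bounded, and there is no growth condition on $g_n$.

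\begin{remark}
The theorem gives an asymptotic formula on any scale on which its two sides agree. They cannot agree for every $f$, since $f$ may be a function of $V(x_1)$ alone. But the same functional appears on both sides, so the theorem also traps $\Phi$ between two ranges with perturbed data. Thus $\Phi$ is sensitive to these perturbations only if the range itself is. For example, take $\beta_n=n^b$ with $b>0$ in Theorem \ref{thm1}(i), and $\eps_n,h_n$ as above. The perturbations change $\cA_n$ by a factor $(\log n)^{O(1)}$. Hence both sides equal $\cA_n(\log n)^{O(1)}$, also when $\gamma>0$.
\end{remark}

We now compare with \cite{AK}. There $g_n=\varphi\un_{[n^b,\infty)}$, where $\varphi>0$ is non-decreasing and $\varphi(t)/t$ is non-increasing, and the $f^n$ are uniformly bounded. Let
\[
\cO_{\lambda,\lambda'}=\{x:\max_{y\le x}H_y\le\lambda,\ H_x>\lambda'\},\qquad \Psi_n=\Eb\Big[\sum_{x\in\cO_{n,n^b}}e^{-V(x)}f^n(\bV_x)\Big].
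\]
The exponent $\kappa_b\in[0,1]$ of \cite{AK} is such that $f^n(\bV_x)\le Cn^{-\kappa_b}$ when $H_x>n^b$. Their scale, denoted here by $\fh_n$, is $|\log(n^{\kappa_b}\Psi_n)|$ if this dominates a positive power of $\log n$, and $\log n$ otherwise. Their assumptions give $\fh_n\le\log n$ and the following, for all $A,B>0$ and all small $\delta>0$, with $h=\delta\fh_n$.
\begin{itemize}
\item[(A1)] $\Psi_n\ge1/n$ and $n^{\kappa_b}\Psi_n\ge n^{-o(1)}$.
\item[(A2)] Uniformly in $y$ with $|y|\le A(\log n)^3$, $V(y)\ge-B$ and $H_y\le n$,
\[
\Eb\Big[\sum_x e^{V(y)-V(x)}f^n_h(\bV_x)\,\Big|\,\bV_y\Big]\le e^{\delta_1V(y)+o(\fh_n)}\Psi_n .
\]
The sum is over the $x>y$ that lie in the set $\cO_{n,n^b-H_y}$ of the subtree rooted at $y$.
\item[(A3)] $\Eb[\sum_{x\in\mathcal U}e^{-V(x)}f^n_h(\bV_x)]\ge e^{-o(\fh_n)}\Psi_n$. Here $\lambda_n=ne^{-\min(10\delta\log n,5\fh_n)}$, and $\mathcal U$ is the set of $x\in\cO_{\lambda_n/2,n^b}$ with $H_x\le n^be^h$, $V(x)\ge2\delta_1^{-1}\log n$ and $\min_{y\le x}V(y)\ge-B$.
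\item[(A4)] With $\lambda'=n^b/(\log n)^2$,
\[
\Eb\Big[\sum_{x\in\cO_{n,0}}e^{-V(x)}f^n(\bV_x)\big(\un_{\{V(x)<\delta_1^{-1}\log n\}}+\un_{\{H_x>\lambda'\}}+W_x\un_{\{W_xH_x>\lambda'\}}\big)\Big]\le e^{o(\fh_n)}\Psi_n.
\]
\end{itemize}
These turn out to be sufficient conditions for our two bounds to match on the scale $\fh_n$. We thus recover the estimate from which the three cases of \cite[Theorem 1.5]{AK} are read off.

\begin{coro}[Andreoletti--Kagan]\label{cor}
Under (A1)--(A4), in $\P^*$-probability,
\[
\log\Ran_n(g_n,f^n)=\log\big(n^{1-b}\varphi(n^b)\Psi_n\big)+o(\fh_n).
\]
\end{coro}

Section \ref{sec2} deduces the theorems from Proposition \ref{Prop1} and three lemmas. The proposition is proved in Section \ref{sec3}, by the flow and second moment method of Lyons \cite{Lyons}. The lemmas are proved in Section \ref{sec4}. They use the decomposition of the trace at edges crossed only once, which we take from A\"id\'ekon and de Raph\'elis \cite{AdR}. The main work is a second order expansion of the resulting non-linear renewal operator. Its use of $D_\infty$ near a barrier is inspired by the study of branching Brownian motion with absorption \cite{BBS,MS}. A moving barrier for the present walk already appears in \cite{HSmax}.

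\section{Proof of the theorems}\label{sec2}

The letters $c,C$ denote positive constants, which may depend on $\Pb$ and on fixed parameters. The letter $\eta$ denotes any sufficiently small positive constant.

\subsection{Preliminary material}\label{sec21}

By H\"older's inequality, \eqref{hyp1} and \eqref{hyp2} give $\Eb[\nu^{1+\eta}]<\infty$. So the following known results apply.

\medskip\noindent\textbf{Fact 1} (\cite{BK}; see \cite[Section 2]{HS16}). Almost surely $\sum_{|x|=m}e^{-V(x)}\to0$, and $D_\infty$ exists, is finite, and is positive on survival.

\smallskip\noindent\textbf{Fact 2} (\cite[Theorem 2.2]{BIM}). If $V$ is non-arithmetic, then $\Eb[D_\infty\un_{\{D_\infty\le t\}}]-\log t$ has a finite limit as $t\to\infty$.

\smallskip\noindent\textbf{Fact 3} (\cite[Proposition 2.4]{HS16}). In $\P^*$-probability, $\cL^n_\ro\sim(1+W_\ro)\sigma^2n/(4D_\infty\log n)$. Hence, by the law of large numbers, $\cL^n_{\ro^*}\sim\sigma^2n/(4D_\infty\log n)$.

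\smallskip\noindent\textbf{Fact 4} (\cite{FHS}). Almost surely $\max_{k\le n}|X_k|=O((\log n)^3)$.

\medskip
We write $\P_k$ for the annealed law of the walk stopped at $T^k$. Let $N_x$ be its number of jumps from $x^*$ to $x$, with $N_\ro=k$. Its local time at $x$ is $\cL_x=N_x+\sum_{y^*=x}N_y$. Let $\Gamma_j$ denote a Gamma$(j,1)$ variable. Given $\mathcal E$ and $N_x=j$, the vector $(N_y)_{y^*=x}$ is negative multinomial. That is, given an auxiliary $\Gamma_j$, its entries are independent Poisson variables of means $\Gamma_je^{V(x)-V(y)}$. Thus $(V(x),N_x)$ is a multi-type branching process under $\P_k$, see \cite{AdR}.

Let $S$ be the centred random walk with step law $\hE[F(S_1)]=\Eb[\sum_{|x|=1}e^{-V(x)}F(V(x))]$. Under $\hP_k$, let $\hN_0=k$. Given $S$ and the past of $\hN$, let $\hN_{j+1}-1$ be Poisson with the random mean $\Gamma_{\hN_j+1}e^{S_j-S_{j+1}}$. Size-biasing the Poisson variable and then the Gamma variable gives the next formula for $j=1$, and the general case follows by induction.

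\begin{lemm}[Many-to-one lemma]\label{mto}
For $F\ge0$,
\[
\E_k\Big[\sum_{|x|=j}N_x\,F(V(x_i),N_{x_i};\,i\le j)\Big]=k\,\hE_k\big[F(S_i,\hN_i;\,i\le j)\big].
\]
\end{lemm}

Let $\cZ$ be the set of $x\ne\ro$ such that $N_x=1$ and $N_y\ge2$ for all $\ro<y<x$. The \emph{first block} $\cB$ is the set of visited vertices $x\in\T$ such that no $y\le x$ belongs to $\cZ$. Given the process on $\cB\cup\cZ$, the subtrees rooted on $\cZ$ are independent with law $\P_1$, up to a shift of the potential. For measurable $u:\R\to[0,1]$ put
\[
\cK u(s)=\E_1\Big[1-\prod_{x\in\cZ}\big(1-u(s+V(x))\big)\Big].
\]
Let $w(t)=\sqrt{2t}\,e^{-\sqrt{2t}}$. For $a>0$, let $w_a(t)=\min(1,aw(t))$ if $t\ge1$ and $w_a(t)=1$ if $t<1$. This function is non-increasing, and
\begin{equation}\label{wa}
w_a(t-s)\le Cw(t)e^{\sqrt{2|s|}}\qquad(t\ge1,\ s\in\R).
\end{equation}
The next three lemmas are proved in Section \ref{sec4}.

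\begin{lemm}[Comparison]\label{comp}
There are constants $0<a_-\le a_+<\infty$, equal if $V$ is non-arithmetic, and for each $a\notin[a_-,a_+]$ a number $t_0$, such that the following holds whenever $R-s_0\ge t_0$.

\noindent(i) Let $a<a_-$ and $s_1=s_0+(R-s_0)^{1/8}$. Suppose that $u\ge\cK u$ on $(-\infty,s_0)$. If $u(s)\ge w_a(R-s)$ for $s\in[s_0,s_1]$, then this holds for all $s\le s_1$.

\noindent(ii) Let $a>a_+$. Suppose that $u(s)\le\cK u(s)+w(R-s)/(R-s)^2$ for $s<s_0$. If $u(s)\le w_a(R-s)$ for $s\ge s_0$, then this holds for all $s$.
\end{lemm}

Let $\rho=\inf\{j\ge1:\hN_j=1\}$. The constants of Section 1.1 are given by
\[
a_*=a_+,\qquad c_*=\frac{e\,\sigma^2a_*}4,\qquad \mu=\hE_1[S_\rho],\qquad c_0=\frac{\sigma^2}{4\mu}\,\hE_1\Big[\sum_{j<\rho}\frac1{\hN_j}\Big].
\]
Lemma \ref{spine} shows that $\mu$ and $c_0$ are positive and finite.

\begin{lemm}[Many excursions]\label{entr}
For all $k\ge1$, $\E_k[\sum_{x\in\cZ}e^{\eta|V(x)-\log k|}]\le Ck$. Moreover, consider a sequence of pairs $(k,u)$ with $k\to\infty$ such that
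\begin{itemize}
\item $\frac k{\log k}u(s)\le Ce^{\sqrt{2|s-\log k|}}$ for all $s$;
\item $\frac k{\log k}u(s)\to\lambda$ uniformly for $|s-\log k|\le(\log k)^{1/5}$.
\end{itemize}
Then, for the walk stopped at $T^k$, $\prod_{x\in\cZ}(1-u(V(x)))\to e^{-\lambda D_\infty}$ in $\P$-probability.
\end{lemm}

\begin{lemm}[Large local times]\label{count}
Let $\beta\ge1$, $\omega=\log\beta$ and $\cH=\{x\in\T:\cL_x\ge\beta\}$. Then $\P_1(\cH\ne\emptyset)\le C(1+\omega)/\beta$, and for $k\ge1$ and $d\ge0$,
\begin{align}
\E_k\big[\#\{x\in\cH\cap\cB:\ V(x)\ge\log k-\omega+d\}\big]&\le Ck(1+\omega)\beta^{-1}e^{-\eta d},\label{cA}\\
\E_1\big[\#\{x\in\cH:\ V(x)\le-\omega-d\}\big]&\le C(1+\omega)\beta^{-1}e^{-\eta d}.\label{cB}
\end{align}
Let $\beta=\beta_n$ be as in Theorem \ref{thm1}, and let $\log(\beta_n/\lambda_n)\sim\alpha\log n$ with $\alpha>b$. If $V$ is non-arithmetic, then
\begin{equation}\label{cC}
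\E_1\big[1-e^{-\lambda_n\#\cH}\big]\sim\frac{4\mathfrak c}{\sigma^2}(\alpha-b)\frac{\lambda_n}{\beta_n}\log n .
\end{equation}
In general, the ratio of the two sides eventually lies between two positive constants that do not depend on $(\lambda_n)$.
\end{lemm}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $r=r_n$, $\beta=\beta_n$, $\omega=\log\beta$, and $\Ran_j=\Ran_j(g_n,f^n)$. We start with (i), for non-arithmetic $V$. Let $\xi=\sqrt{Q_n^2-2r}\sim\alpha\log n$. Fix $\lambda>0$ and put
\[
u(s)=\E_1\Big[1-\exp\Big(-\frac\lambda{\cA_n}\#\{x\in\cH:s+V(x)\ge r\}\Big)\Big],\qquad R=\frac12(Q_n-\alpha\log\lambda)^2 .
\]

\emph{Step 1: values near $r+\omega$.} The function $u$ increases to a limit $u(\infty)$. By \eqref{cC} and the definitions of $\cA_n$ and $c_*$, we have $u(\infty)\sim\lambda a_*\xi e^{b/\alpha-\xi}$. If $s=r+\omega+o(\log n)$, then $\sqrt{2(R-s)}=\xi-\log\lambda-b/\alpha+o(1)$, and therefore
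\begin{equation}\label{match}
u(\infty)\sim a_*w(R-s).
\end{equation}
The branching property at $\cZ$ gives $u\ge\cK u$. It also bounds $u-\cK u$ by $\lambda/\cA_n$ times the mean contribution of $\cB$. So \eqref{cA} and \eqref{cB} give, for $d\ge0$,
\begin{equation}\label{source}
(u-\cK u)(r+\omega-d)\le Cu(\infty)e^{-\eta d},\qquad u(r+\omega+d)\ge(1-Ce^{-\eta d})u(\infty).
\end{equation}

\emph{Step 2: comparison.} Let $a'<a_*<a$. Apply Lemma \ref{comp}(i) to $a'$ with $s_0=r+\omega+\sqrt{\log n}$, and Lemma \ref{comp}(ii) to $a$ with $s_0=r+\omega-\sqrt{\log n}$. The boundary conditions hold by \eqref{match} and \eqref{source}. The error term in (ii) is small enough, because for $s=r+\omega-d$ with $d\ge\sqrt{\log n}$ we have $w(R-s)\ge cu(\infty)e^{-\sqrt{2d}}$ and $R-s\le Cd^4$. Hence, for large $n$,
\begin{equation}\label{squeeze}
w_{a'}(R-s)\un_{\{s\le r+\omega\}}\le u(s)\le w_a(R-s)\qquad(s\in\R).
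\end{equation}

\emph{Step 3: a given number of excursions.} Fix $q>0$ and let $k=k(q)=\lfloor q\sigma^2n/(4\log n)\rfloor$. The lower bound on $r_n$ gives $d:=r+\omega-\log k\ge cr$ and $r\ge c\log n$. For $s=\log k+o(\log n)$ we have $\sqrt{2(R-s)}=Q_n-\alpha\log\lambda-1+o(1)$, so \eqref{squeeze} yields $ku(s)/\log k\to q\lambda^\alpha$. By \eqref{wa} and \eqref{squeeze}, Lemma \ref{entr} applies.

Since $k/(\beta\cA_n)\le Ce^{\sqrt{2r}}$, \eqref{cA} bounds the mean contribution of $\cB$ to $\Ran_{T^k}/\cA_n$ by $C(\log n)e^{\sqrt{2r}-\eta d}$, which tends to $0$. So the conditional mean of $e^{-\lambda\Ran_{T^k}/\cA_n}$, given the process on $\cB\cup\cZ$, tends in probability to $e^{-q\lambda^\alpha D_\infty}$. In particular, $D_\infty$ is a limit in probability of functions of this process. Thus for bounded continuous $F$,
\begin{equation}\label{joint}
\E\big[e^{-\lambda\Ran_{T^k}/\cA_n}F(D_\infty)\big]\longrightarrow\Eb\big[e^{-q\lambda^\alpha D_\infty}F(D_\infty)\big].
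\end{equation}

\emph{Step 4: time $n$.} Let $\delta>0$, and let $F\ge0$ be supported in $(1/q,(1+\delta)/q)$. By Fact 3, on $\{F(D_\infty)>0\}$ we have $T^{k(q/(1+\delta))}\le n\le T^{k(q)}$ outside an event of vanishing probability. The range increases with time. So \eqref{joint} shows that the limit points of $\E[e^{-\lambda\Ran_n/\cA_n}F(D_\infty)]$ lie between $e^{-(1+\delta)\lambda^\alpha}\Eb[F(D_\infty)]$ and $e^{-\lambda^\alpha/(1+\delta)}\Eb[F(D_\infty)]$. Sum over a partition of unity of $(0,\infty)$ and let $\delta\to0$. By Fact 1, $\E^*[e^{-\lambda\Ran_n/\cA_n}]\to e^{-\lambda^\alpha}$.

\emph{The arithmetic case.} Now \eqref{match} holds up to constants independent of $\lambda$. So \eqref{squeeze} holds with some fixed $a'<a_-$ and $a>a_+$. Steps 3 and 4, applied to the two sides of \eqref{squeeze}, place the limit points of $\E^*[e^{-\lambda\Ran_n/\cA_n}]$ in $[e^{-C\lambda^\alpha},e^{-c\lambda^\alpha}]$. Letting $\lambda\to0$ and $\lambda\to\infty$ completes (i).

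\emph{Proof of (ii).} For $b=0$, see the end of the next proof. For $b>0$, choose $b'\in(0,b)$ with $2\gamma+b'^2>1$. Put $R=r+\frac12(b'\log n)^2$ and $u(s)=\P_1(\exists x\in\cH:s+V(x)\ge r)$. By Lemma \ref{count}, $u\le n^{-b+o(1)}$, and $(u-\cK u)(r-d)\le n^{-b+o(1)}e^{-\eta d}$ for $d\ge0$. Since $w(R-r)=n^{-b'+o(1)}$, Lemma \ref{comp}(ii) with $s_0=r$ gives $u\le w_a(R-\cdot)$. By \eqref{cA}, \eqref{wa} and the first part of Lemma \ref{entr},
\[
\P(\Ran_{T^n}>0)\le o(1)+Cn\,w(R-\log n)\longrightarrow0 .
\]
As $T^n\ge n$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mathsf u(t)=\P(\max_{j\le T^1}V(X_j)\ge t)$, which decreases to $0$ as $t\to\infty$. Let $u(s)=\mathsf u(-s)$. By \eqref{cA} with $\beta=1$, we have $\cK u(s)\le u(s)\le\cK u(s)+Ce^{\eta s}$ for $s<0$.

For $a<a_-$, Lemma \ref{comp}(i) with $s_0=0$ and $R=t_0$ gives $\mathsf u(t)\ge w_a(t+t_0)$. For $a>a_+$, enlarge $t_0$ so that $Ce^{-\eta t}\le w(t)/t^2$ for $t\ge t_0$, and choose $t_1>0$ with $\mathsf u(t_1)\le w_a(t_0)$. Lemma \ref{comp}(ii) with $R=-t_1$ and $s_0=R-t_0$ gives $\mathsf u(t)\le w_a(t-t_1)$. Thus $\mathsf u\le w_a$ for some large $a$, and $\mathsf u(t)\sim a_*w(t)$ in the non-arithmetic case.

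In that case, let $k,r\to\infty$ with $ke^{-\sqrt{2r}}\to\lambda>0$. Then $k\,\mathsf u(r-s)/\log k\to e a_*\lambda$ for $s\sim\log k$. As in Step 3 above, for bounded continuous $F$,
\begin{equation}\label{jointmax}
\E\big[\un_{\{\max_{j\le T^k}V(X_j)<r\}}F(D_\infty)\big]\longrightarrow\Eb\big[\exp(-ea_*\lambda D_\infty)F(D_\infty)\big].
\end{equation}
For $k=k(q)$ and $r=\frac12(\log n)^2-\log n\log\log n+t\log n$, we have $ea_*\lambda=qc_*e^{-t}$. The argument of Step 4 then gives the first assertion.

Let $\pi(r)$ be the quenched probability in the second assertion. The left side of \eqref{jointmax} is $\Eb[(1-\pi(r))^kF(D_\infty)]$. Since $\lambda$ is arbitrary, $(e^{\sqrt{2r}}\pi(r),D_\infty)$ converges in law to $(ea_*D_\infty,D_\infty)$. This implies the stated convergence in probability.

Finally, for any $V$, the bound $\mathsf u\le w_a$ gives $\P(\max_{j\le T^n}V(X_j)\ge r_n)\le o(1)+Cnw(r_n-\log n)\to0$ when $\gamma>1/2$. This is Theorem \ref{thm1}(ii) for $b=0$.
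\end{proof}

\subsection{Proofs of Theorem \ref{thm3} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm3}]
The upper bound is in Proposition \ref{Prop1}. For the lower bound we cut the tree at an early generation, as in \cite{AD,AK}. Let $h=h_n$, $m=\lceil h/c_2\rceil$, $k=\lfloor n/(\log n)^2\rfloor$ and $t=\Phi^{\eps_n}_{n'}(g_n^-,f^n_h)$. We may assume $t>0$ and $C_0\ge3$.

With $\P^*$-probability tending to $1$, we have $T^k\le n$ (Fact 3), $|V|\le h$ up to generation $m$, and generation $m$ has at least $2e^{c_3h}$ vertices, for a constant $c_3>0$. In such an environment stop the walk at $T^k$. For $|z|=m$, $N_z$ has quenched mean $ke^{-V(z)}\ge4n'$. It is a sum of $k$ independent terms, each non-zero with probability at least $e^{-h}/(m+1)$ and geometric when non-zero. So its variance divided by its squared mean is at most $2(m+1)e^h/k$, which tends to $0$. By Chebyshev's and Markov's inequalities, with high probability at least $e^{c_3h}$ of these vertices have $N_z\ge2n'$.

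Keep only the first $2n'$ excursions into the subtree of each of them. Under $\P$, given $(V(z),N_z)_{|z|\le m}$, these subtrees and excursions are i.i.d. By the definition of $f^n_h$, $\Ran_{T^k}(g_n,f^n)/t$ is therefore at least a sum of $\lceil e^{c_3h}\rceil$ independent copies of $\min(1,\Ran_{T^{2n'}}(g_n,f^n_h)/t)$. By Proposition \ref{Prop1} this sum has mean at least $ce^{c_3h}\eps_n/\ell_n$, which tends to infinity if $c_3C_0\ge5$. Its variance is at most its mean, so it exceeds $1$ with high probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
\emph{Upper bound.} Let $\cO$ be the set of $x$ such that $H_y\le n$ and $V(y)\ge-B$ for all $y\le x$. By the many-to-one formula,
\[
\Eb\Big[\sum_{x\in\partial\cO}p_x\Big]\le e^{-B}+\hP\Big(\sum_{i=1}^je^{S_i-S_j}>n\text{ for some $j$ before $S$ goes below $-B$}\Big).
\]
For fixed $B$ the last probability tends to $0$. Letting $B\to\infty$ slowly, $\cO$ is admissible in \eqref{Phi} for some $\eps_n\to0$ with $\eps_n\ge1/\log n$. Since $\varphi(t)/t$ is non-increasing,
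\[
p_xg_n^+(M_x)\le8(\log n)\,n^{1-b}\varphi(n^b)(1+W_x)e^{-V(x)}\un_{\{8M_x\log n\ge n^b\}} .
\]
If $V(x)\ge\log n$, then $M_x=(1+W_x)H_x$, and the indicator forces $\max(1,W_x)H_x>n^b/(\log n)^2$. So (A4) gives $\Phi^{\eps_n}_n(g_n^+,f^n)\le n^{1-b}\varphi(n^b)\Psi_ne^{o(\fh_n)}$.

\emph{Lower bound.} Take $h_n=h=\delta\fh_n$ and $\eps_n=e^{-h/(2C_0)}$. Below, $p_x$ and $M_x$ are computed with $n'$. Let $F_x=f^n_h(\bV_x)\un_{\{x\in\mathcal U,\,|x|\le A(\log n)^3\}}$. In each stretch of $(\log n)^2$ steps, $S$ falls by more than $\log n$ with probability at least $c$. So for large $A$ the restriction on $|x|$ removes at most $n^{-2}$ from the expectation in (A3), and
\[
I:=\Eb\Big[\sum_xe^{-V(x)}F_x\Big]\ge e^{-o(\fh_n)}\Psi_n .
\]
For $y\ne\ro$ let $j_y=\Eb[\sum_{x\ge y}e^{V(y)-V(x)}F_x\,|\,\bV_y]\ge F_y$. Then
\begin{equation}\label{jy}
j_y\le Cn^{-\kappa_b}(\log n)^3,\qquad j_y\le e^{\delta_1V(y)+o(\fh_n)}\Psi_n .
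\end{equation}
The first bound is immediate. With (A1), it implies the second when $V(y)\ge2\delta_1^{-1}\log n$. Otherwise every $x\ge y$ in $\mathcal U$ has $V(x)>V(y)$, hence $\sum_{y<z\le x}e^{V(z)-V(x)}>n^b-H_y$, and (A2) applies.

Let $J_z=e^{-V(z)}F_z+\sum_{y^*=z}e^{-V(y)}j_y$. It vanishes unless $|z|\le A(\log n)^3$, $V(z)\ge-B$ and $H_z\le\lambda_n$, and then $1/p_z\le1+e^{V(z)}\lambda_n/n'$. We use the second bound of \eqref{jy} for the term $1$ and the first bound for the other term. By \eqref{hyp2} and $2(1-\delta_1)>1$,
\[
\Eb\Big[\sum_z\frac{J_z^2}{p_z}\Big]\le e^{o(\fh_n)}\Big(\Psi_n^2+n^{-2\kappa_b}\frac{\lambda_n}{n'}\Big)\le e^{o(\fh_n)}I^2 .
\]
The last step uses $n^{\kappa_b}\Psi_n\ge\max(n^{-o(1)},e^{-\fh_n})$ and the value of $\lambda_n$. For any admissible $\cO$, the Cauchy--Schwarz inequality now gives
\[
\Eb\Big[\sum_{x\notin\cO}e^{-V(x)}F_x\Big]=\Eb\Big[\sum_{z\in\partial\cO}J_z\Big]\le\sqrt{\eps_n}\,e^{o(\fh_n)}I\le I/2 .
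\]
On $\mathcal U$ we have $p_xg_n^-(M_x)\ge n'n^{-b}e^{-h}\varphi(n^b)e^{-V(x)}$. Thus $\Phi^{\eps_n}_{n'}(g_n^-,f^n_h)\ge cn^{1-b}\varphi(n^b)e^{-3h}I$. Since $\delta$ is arbitrarily small, Theorem \ref{thm3} gives the result.
\end{proof}

\section{Proof of Proposition \ref{Prop1}}\label{sec3}

\subsection{Preliminary}

\begin{lemm}\label{quenched}
For $x,y\in\T$ and $n\ge3$,
\begin{gather}
\Pe(\cL_x^{T^n}\ge1)\le p_x,\qquad \Pe(\cL^{T^n}_x>8M_x\log n)\le\frac{p_x}{n^2-1},\label{q1}\\
\Pe(\cL^{T^{2n}}_x\ge\langle M_x\rangle)\ge cp_x,\qquad \Pe(\cL_x^{T^{2n}}\ge1,\ \cL_y^{T^{2n}}\ge1)\le\frac{12\,p_xp_y}{p_{x\wedge y}} .\label{q2}
\end{gather}
\end{lemm}

\begin{proof}
One excursion visits $x$ with probability $\pi_x=1/(1+e^{V(x)}H_x)$. If it does, the number of visits is geometric on $\{1,2,\dots\}$ with mean $m_x=(1+W_x)(e^{-V(x)}+H_x)\le2M_x$. Note that
\[
p_x/2\le\min(1,n\pi_x)\le p_x,\qquad n\pi_xm_x=p_xM_x .
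\]
The first bound follows. For $s=1/(4M_x)$, the geometric variable has exponential moment of order $s$ at most $1/(1-sm_x)\le1+2sm_x$. So the quenched mean of $\exp(s\cL_x^{T^n})-1$ is at most $e^{p_x/2}-1\le p_x$. Markov's inequality completes \eqref{q1}.

The vertex $x$ is visited with probability at least $cp_x$, which gives the first part of \eqref{q2} if $M_x<2$. Let $M_x\ge2$. If $H_x\ge ne^{-V(x)}$, then $m_x\ge M_x$, and the geometric variable is at least $M_x$ with probability at least $1/4$. Otherwise $2n\pi_x\ge1$, so $\cL^{T^{2n}}_x$ has mean $2M_x$ and variance at most $8M_x^2$, and the Paley--Zygmund inequality applies.

The last bound is clear if $p_x=1$ or $p_y=1$. In general, by the strong Markov property at $x\wedge y$, one excursion visits both vertices with probability at most $2\pi_x\pi_y/\pi_{x\wedge y}$. A union bound over pairs of excursions gives $4n^2\pi_x\pi_y(1+1/(n\pi_{x\wedge y}))\le12p_xp_y/p_{x\wedge y}$.
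\end{proof}

\subsection{Lower bound}

All sums are over $|x|\le\ell_n$. Let $G_x=g^-(M_x)f(\bV_x)$, which is $\cF_x$-measurable, and assume $t>0$. Put $u_x=0$ for $|x|>\ell_n$, and define by backward induction
\[
u'_x=p_xG_x+\sum_{y^*=x}\Eb[u_y\,|\,\cF_x],\qquad u_x=\min(tp_x,u'_x).
\]
The set $\cO$ of vertices $x$ such that $u_y=u'_y$ for all $y\le x$ is regular. Unfolding the recursion gives
\[
\Eb[u_\ro]=\Eb\Big[\sum_{x\in\cO}p_xG_x\Big]+t\,\Eb\Big[\sum_{x\in\partial\cO}p_x\Big]\ge\eps t .
\]
Indeed, if the last expectation is at most $\eps$, then the first term is at least $\eps t$ by \eqref{Phi}.

Let $\Theta_x=\prod_{y\le x}u_y/u'_y\in[0,1]$, with $0/0=1$ and $\Theta_{\ro^*}=1$. By backward induction,
\[
J_z:=\Eb\Big[\sum_{x\ge z}\Theta_xp_xG_x\,\Big|\,\cF_z\Big]=\Theta_{z^*}u_z\le tp_z .
\]
Consider $Z=\sum_x\Theta_xG_x\un_{\{\cL_x^{T^{2n}}\ge\langle M_x\rangle\}}$, which is at most $\Ran_{T^{2n}}(g,f)$. By \eqref{q2}, $\E[Z]\ge c\,\Eb[u_\ro]$. For the second moment, group the pairs $(x,y)$ according to $z=x\wedge y$. Given $\cF_z$, the subtrees of the children of $z$ are independent. Hence
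\[
\E[Z^2]\le12\,\Eb\Big[\sum_z\frac{J_z^2}{p_z}\Big]\le12t\,\Eb\Big[\sum_zJ_z\Big]\le12t(\ell_n+1)\Eb[u_\ro].
\]
Take $t'=Ct\ell_n$ with $C$ large. Since $\min(Z,t')\ge Z-Z^2/t'$, we get $\E[\min(Z,t')]\ge\frac c2\Eb[u_\ro]\ge\frac c2\eps t$. Finally $\min(Z,t)\ge(t/t')\min(Z,t')$, and the lower bound follows.

\subsection{Upper bound}

Recall that $T^n\ge n$ and $\Eb[\sum_{|x|\le\ell_n}p_x]\le n(\ell_n+1)$. By Fact 4 and \eqref{q1}, outside an event of probability $o(1)$ that does not depend on $g,f,\eps$, every vertex visited by time $n$ has $|x|\le\ell_n$ and $\cL_x^n\le8M_x\log n$.

Let $t>\Phi_n^\eps(g^+,f)$, and choose an admissible $\cO$ with $\Eb[\sum_{x\in\cO}p_xg^+(M_x)f(\bV_x)]\le\eps t$. By \eqref{q1}, the walk meets $\partial\cO$ within the first $\ell_n$ generations with probability at most $\eps$. By Markov's inequality, $\sum_{x\in\cO}\un_{\{\cL^n_x\ge1\}}g^+(M_x)f(\bV_x)$ exceeds $t$ with probability at most $\eps$. Outside these three events $\Ran_n(g,f)\le t$. It remains to let $t$ decrease to $\Phi_n^\eps(g^+,f)$.\qed

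\section{Technical estimates for the one-dimensional chain}\label{sec4}

\subsection{Occupation estimates}

Let $\Lambda(k)=\sum_{1\le i<k}1/i$. Then $\log k\le\Lambda(k)<\log k+1$ and $|\Lambda(k)-\log k-\gamma_E|\le1/k$, where $\gamma_E$ is Euler's constant. Put
\[
Y_j=\Lambda(\hN_j),\qquad U_j=S_j+Y_j,\qquad \Delta_j=U_{j+1}-U_j,\qquad \tau_L=\inf\{j:Y_j\ge L\}.
\]
The next lemma shows that $Y$ behaves like $-S$ reflected at $0$, and that $U$ moves little before time $\rho$.

\begin{lemm}\label{spine}
The following bounds are uniform in $k\ge1$.

\noindent(i) $\hE_k[e^{|\Delta_0|}]\le C$ and $\hE_k[\Delta_0^2]\le C/k$. The drift $\mathsf d(k)=\hE_k[\Delta_0]=\hE_k[Y_1-Y_0]$ is at least $1/k$.

\noindent(ii) $\rho<\infty$ a.s., $\mu\in[1,\infty)$, and $\hE_k\big[\exp\big(\eta\sum_{j<\rho}(\hN_j^{-1/4}+|\Delta_j|)\big)\big]\le C$.

\noindent(iii) For $\omega\ge0$, $\hE_k[\sum_{j<\rho}e^{-|Y_j-\omega|/2}]\le C(1+\min(\Lambda(k),\omega))$.

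\noindent(iv) Let $L\ge1$, $\Lambda(k)<L$ and $\zeta=\min(\rho,\tau_L)$. Then
\[
\hE_k\Big[\sum_{j\le\zeta}e^{\eta(Y_j-L)}\Big]\le C\,\frac{1+\Lambda(k)}L,\qquad\big|L\,\hP_k(\tau_L<\rho)-\Lambda(k)\big|\le C .
\]
As $L\to\infty$, $\hE_1[Y_\zeta]\to\mu$ and $P_L:=\hP_1(\tau_L<\rho)\sim\mu/L$.
\end{lemm}

\begin{proof}
(i) We have $\hE_k[\hN_1|S_1]=1+(k+1)e^{-S_1}$ and $\hE_k[1/\hN_1|S_1]\le e^{S_1}/k$. Also $\hE[e^{S_1}]=\Eb[\nu]<\infty$. So $\xi=\hN_1e^{S_1}/k$ satisfies $\hE_k[\xi+1/\xi-2]\le C/k$. The two moment bounds follow, because $(\log\xi)^2\le\xi+1/\xi-2$ and $|\Delta_0-\log\xi|\le1/k+1/\hN_1$.

If $N$ is Poisson of mean $\lambda$, then $\E[\Lambda(1+N)]=\int_0^\lambda(1-e^{-t})\,dt/t\ge\log\lambda+\gamma_E$. Moreover $\E[\log\Gamma_{k+1}]=\Lambda(k+1)-\gamma_E$. Hence $\hE_k[Y_1]\ge\Lambda(k+1)$.

(ii) As $k\to\infty$, $\hN_1/k\to e^{-S_1}$ in law, and $\hE[e^{S_1/4}]>1$. By Fatou's lemma, $\hE_k[\hN_1^{-1/4}]\ge(1+c)k^{-1/4}$ for all $k$ larger than some $k_0$. From $\{1,\dots,k_0\}$ the chain jumps to $1$ with probability at least $c$, so the mean time spent there before $\rho$ is bounded. Dynkin's formula for the bounded process $\hN^{-1/4}$ then gives $\hE_k[\sum_{j<\rho}\hN_j^{-1/4}]\le C$.

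By the Markov property, the $m$-th moment of this sum is at most $m!\,C^m$, so it has an exponential moment. By (i), $\hE_k[e^{2\eta|\Delta_0|}]\le1+C\eta k^{-1/2}$ with $C$ independent of $\eta$. Thus $\exp(\sum_{i<j}(2\eta|\Delta_i|-C\eta\hN_i^{-1/2}))$ is a supermartingale, and the Cauchy--Schwarz inequality gives the stated bound. On $\{\rho=\infty\}$ the centred walk $S\le U$ would be bounded above, so $\rho<\infty$. Finally $\mu=\hE_1[U_\rho]=\hE_1[\sum_{j<\rho}\mathsf d(\hN_j)]\in[1,\infty)$.

(iii) Introduce the non-negative functions
\[
\chi(t)=\hE[(t-S_1)^+]-t^+,\qquad \chi_\omega(k)=\hE_k[(Y_1-\omega)^+]-(\Lambda(k)-\omega)^+ .
\]
The first is continuous, positive at $0$, and decays exponentially. By (i),
\begin{equation}\label{chi}
|\chi_\omega(k)-\chi(\Lambda(k)-\omega)|\le Ck^{-1/2}.
\end{equation}
The process $\min(Y,\omega)\ge0$ has drift $\mathsf d-\chi_\omega$. So Dynkin's formula, (ii) and \eqref{chi} give
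\[
\hE_k\Big[\sum_{j<\rho}\chi(Y_j-\omega)\Big]\le\min(\Lambda(k),\omega)+C .
\]
This bounds the mean time spent near any level, and (iii) follows by summing over levels.

(iv) Dynkin's formula for $Y$, (ii) and Fatou's lemma give $L\,\hP_k(\tau_L<\rho)\le\Lambda(k)+C$. There is $K$ such that $\hE_k[e^{\eta\min(Y_1-Y_0,K)}]\ge1+c$ for all $k$. For large $k$ this holds because $Y_1-Y_0\to-S_1$, and for the remaining $k$ because $\mathsf d(k)>0$. Dynkin's formula for $e^{\eta\min(Y-L,K)}$ yields
\[
c\,\hE_k\Big[\sum_{j<\zeta}e^{\eta(Y_j-L)}\Big]\le e^{-\eta L}+e^{\eta K}\,\hP_k(\tau_L<\rho).
\]
Since $\sup_k\hE_k[e^{\eta(Y_1-Y_0)}]<\infty$, the term $j=\zeta$ obeys the same bound up to a constant. In particular $Y_\zeta$ is integrable, and
\[
\Lambda(k)+\hE_k\Big[\sum_{j<\zeta}\mathsf d(\hN_j)\Big]=\hE_k[Y_\zeta]=L\,\hP_k(\tau_L<\rho)+O\Big(\frac{1+\Lambda(k)}L\Big).
\]
The remaining assertions follow.
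\end{proof}

\subsection{Laplace transforms of the first block}

For $u:\R\to[0,1]$ and $k\ge1$ let
\[
v(s,k)=\E_k\Big[1-\prod_{x\in\cZ}\big(1-u(s+V(x))\big)\Big],
\]
so that $v(s,1)=\cK u(s)$. Put $\tilde v(s,0)=0$, $\tilde v(s,1)=u(s)$, and $\tilde v(s,k)=v(s,k)$ for $k\ge2$.

\begin{lemm}\label{linear}
Let $L\ge L'\ge1$, $\bar u=Le^{-L}$, $u\le2\bar u$ and $z=ke^{-L}$. Then $v(s,k)\le Cz(1+\log^+(1/z))$. If $\Lambda(k)<L'$ and $\zeta=\min(\rho,\tau_{L'})$, then
\begin{equation}\label{lin}
0\le k\,\hE_k\Big[\frac{\tilde v(s+S_\zeta,\hN_\zeta)}{\hN_\zeta}\Big]-v(s,k)\le Cze^{-\eta(L-L')}\frac{1+\Lambda(k)}{L'} .
\end{equation}
If $u\equiv\bar u$ and $z\le1/e$, then $|v(s,k)-z\log(1/z)|\le Cz$.
\end{lemm}

\begin{proof}
By the branching property, $v(s,k)=\E_k[1-\prod_{|y|=1}(1-\tilde v(s+V(y),N_y))]$. With $\Sigma=\sum_{|y|=1}\tilde v(s+V(y),N_y)$, this gives
\begin{equation}\label{onestep}
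0\le\E_k[\Sigma]-v(s,k)\le\E_k[\Sigma^2],\qquad \E_k[\Sigma]=k\,\hE_k\big[\tilde v(s+S_1,\hN_1)/\hN_1\big].
\end{equation}
Iterating the first inequality up to time $\zeta$ gives the left part of \eqref{lin}. Take $L'=L$ there, bound $\tilde v$ by $1$ on $\{\tau_L<\rho\}$, and use Lemma \ref{spine}(iv). For $\Lambda(k)<L$ we get
\begin{equation}\label{apriori}
v(s,k)\le\frac{\sup u}{\bar u}\,z\big(\log(1/z)+C\big)+ez .
\end{equation}
The first assertion follows, the case $\Lambda(k)\ge L$ being trivial. Hence $\tilde v(s,k)\le Cz^{q}$ for all $k$, where $q=1-\delta_1>1/2$.

A Poisson variable $N$ of mean $\lambda$ has $\E[N^q]\le\lambda^q$ and $\mathrm{Var}(N^q)\le\lambda$. So \eqref{hyp2} gives $\E_k[(\sum_{|y|=1}N_y^q)^2]\le Ck^{2q}$. For $\Lambda(k)<L$ it follows that
\[
\E_k[\Sigma^2]/k\le Ce^{-L}z^{2q-1}\le Ce^{-L}e^{\eta(\Lambda(k)-L)} .
\]
Summing these errors in \eqref{onestep} along the chain, with Lemma \ref{spine}(iv), gives the right part of \eqref{lin}. For $u\equiv\bar u$ and $L'=L$, it yields $v(s,k)\ge k\bar u\,\hP_k(\rho<\tau_L)-Cz\ge z(\log(1/z)-C)$. Together with \eqref{apriori}, this is the last assertion.
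\end{proof}

\begin{proof}[Proof of Lemma \ref{entr}]
Under $\hP_k$ we have $S_\rho=\Lambda(k)+\sum_{j<\rho}\Delta_j$. So the first assertion follows from Lemmas \ref{mto} and \ref{spine}(ii). It shows that the vertices with $|V(x)-\log k|>(\log k)^{1/5}$ contribute $o(1)$ in mean, both to $\sum_{x\in\cZ}u(V(x))$ and to $Z_k:=\#\cZ\cdot(\log k)/k$. It is therefore enough to prove that $Z_k\to D_\infty$ in probability. We use the conditioning argument of Boutaud and Maillard \cite{BM}.

Fix $\lambda>0$, and apply Lemma \ref{linear} with $L=\log(k/\lambda)$ and the constant function $\bar u\sim\lambda(\log k)/k$. Condition on $(V(x),N_x)_{|x|\le m}$. By the law of large numbers, $N_xe^{-L}\to\lambda e^{-V(x)}$ a.s.\ as $k\to\infty$. So $\cZ$ eventually lies beyond generation $m$, and the conditional mean of $(1-\bar u)^{\#\cZ}$ is then $\prod_{|x|=m}(1-v(0,N_x))$. By the last part of Lemma \ref{linear} and Fact 1, this product tends to $e^{-\lambda D_\infty}$ as $k\to\infty$ and then $m\to\infty$. Since $D_\infty$ is a limit of functions of the first $m$ generations, we obtain
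\[
\E[e^{-\lambda Z_k-\lambda'D_\infty}]\longrightarrow\Eb[e^{-(\lambda+\lambda')D_\infty}]\qquad(\lambda,\lambda'>0).
\]
Thus $(Z_k,D_\infty)$ converges in law to $(D_\infty,D_\infty)$, as required.
\end{proof}

We come to the main estimate. The terms of relative order $t^{-1/2}$ cancel, and the next order identifies the critical constant.

\begin{lemm}\label{key}
There is $a_0\in(0,\infty)$ such that, for $a>0$ and $u(s)=aw(t-s)\un_{\{|s|\le t^{1/8}\}}$,
\[
\cK u(0)=aw(t)\Big(1+\frac{\mu\log(a_0/a)+\mathsf e(a,t)}{2t}\Big),
\]
where $\limsup_{t\to\infty}|\mathsf e(a,t)|$ is bounded uniformly in $a$, and is zero if $V$ is non-arithmetic.
\end{lemm}

\begin{proof}
Define $L>1$ by $Le^{-L}=aw(t)=:\bar u$, so that $L=\sqrt{2t}-\log a+o(1)$. By Taylor's formula, uniformly for $|s|\le t^{1/8}$,
\begin{equation}\label{taylor}
\frac{u(s)}{\bar u}=1+\vartheta s+\frac{s^2}{2L^2}+o(L^{-2}),\qquad \vartheta=\frac1{\sqrt{2t}}-\frac1{2t}=\frac1L-\frac{1+\log a+o(1)}{L^2}.
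\end{equation}
We work under $\hP_1$. Fix $K\ge1$, and let $L'=L-K$, $\zeta=\min(\rho,\tau_{L'})$ and $E=\{\tau_{L'}<\rho\}$. On $E$ put
\[
z=\hN_\zeta e^{-L},\qquad \Xi=\frac{v(S_\zeta,\hN_\zeta)}z-(L-Y_\zeta).
\]
By \eqref{lin},
\[
\frac{\cK u(0)}{\bar u}=\hE_1\Big[\frac{u(S_\rho)}{\bar u};E^c\Big]+\hE_1\Big[1-\frac{Y_\zeta}L+\frac\Xi L;E\Big]+O\Big(\frac{e^{-\eta K}}{L^2}\Big).
\]
Since $S_\rho$ has exponential tails, we may insert \eqref{taylor} in the first term. By Lemma \ref{spine}, the martingale $S=U-Y$ stopped at $\zeta$ is dominated by an integrable variable, so $\hE_1[S_\rho;E^c]=\hE_1[Y_\zeta-U_\zeta;E]$. Also $\hE_1[Y_\zeta;E]\to\mu$. Therefore
\begin{multline}\label{expand}
L^2\Big(\frac{\cK u(0)}{\bar u}-1\Big)=-\mu(1+\log a)+\tfrac12\hE_1[S_\rho^2]-\vartheta L^2\,\hE_1[U_\zeta;E]+L\,\hE_1[\Xi;E]\\+O(e^{-\eta K})+o(1).
\end{multline}
To treat the two remaining expectations, let $\Omega=Y_\zeta-L'$ be the overshoot on $E$. Lemma \ref{spine}(iv) gives $\hE_1[e^{\eta\Omega};E]\le C/L$.

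\emph{The term in $U_\zeta$.} As $Y_\zeta=0$ on $E^c$, the Cauchy--Schwarz inequality gives $L\,\hE_1[U_\zeta;E]=\hE_1[U_\zeta Y_\zeta]+O(KL^{-1/2})$. The drift of $UY$ at time $j$ is
\[
\mathsf b_j=(U_j+Y_j)\,\mathsf d(\hN_j)+\hE_{\hN_j}[\Delta_0(Y_1-Y_0)] .
\]
By Lemma \ref{spine}(i), $|\mathsf b_j|\le C(1+|U_j|)\hN_j^{-1/4}$, so $\sum_{j<\rho}|\mathsf b_j|$ is integrable by Lemma \ref{spine}(ii). Dynkin's formula and dominated convergence give
\[
L\,\hE_1[U_\zeta;E]\longrightarrow\mu':=\hE_1\Big[\sum_{j<\rho}\mathsf b_j\Big].
\]

\emph{The term in $\Xi$.} The first part of Lemma \ref{linear} gives $|\Xi|\le C(K+\Omega)$. With $K=1$, $L\,\hE_1[\Xi;E]$ is thus bounded independently of $a$. In the arithmetic case this proves the lemma, with $a_0=1$.

Now let $V$ be non-arithmetic, and let $\psi(x)=(1-e^{-x})/x$. Then
\[
\frac{1-\Eb[e^{-zD_\infty}]}z=-\int_0^\infty\Eb[D_\infty;D_\infty\le x/z]\,\psi'(x)\,dx .
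\]
By Fact 2 and dominated convergence, this equals $\log(1/z)+c_1+o(1)$ as $z\to0$, for a real constant $c_1$.

On $E'=E\cap\{\Omega\le K/2,\ |U_\zeta|\le t^{1/8}/2\}$ we have $e^{-K-1}\le z\le e^{-K/2}$. Apply Lemma \ref{entr} with $k=\hN_\zeta$ to the function $s\mapsto u(S_\zeta+s)=u(U_\zeta+s-\Lambda(k))$. Arguing along subsequences, we get $v(S_\zeta,\hN_\zeta)=1-\Eb[e^{-zD_\infty}]+o(1)$ uniformly on $E'$. Since $\log(1/z)=L-Y_\zeta+\gamma_E+o(1)$, the variable $\Xi$ tends to $c_1+\gamma_E$ uniformly on $E'$, as $t\to\infty$ and then $K\to\infty$. Moreover, by the overshoot bound and Lemma \ref{spine}(ii),
\[
L\,\hE_1[1+|\Xi|;E\setminus E']\le Ce^{-\eta K/4}+o(1).
\]
So $L\,\hE_1[\Xi;E]\to\mu(c_1+\gamma_E)$ in the same double limit. The left side of \eqref{expand} does not depend on $K$, and the lemma follows with
\[
\log a_0=c_1+\gamma_E-1+\big(\tfrac12\hE_1[S_\rho^2]-\mu'\big)/\mu .\qedhere
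\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
Let $a_\pm=a_0e^{\pm C_1/\mu}$, where $C_1=\sup_a\limsup_t|\mathsf e(a,t)|$. By Lemma \ref{mto}, for any $u_1,u_2$,
\begin{equation}\label{lip}
\cK u_1(s)-\cK u_2(s)\le\hE_1[(u_1-u_2)^+(s+S_\rho)].
\end{equation}
In case (i), let $u_-(s)=w_a(R-s)\un_{\{s\le s_1\}}$. For $s<s_0$ we have $s+(R-s)^{1/8}\le s_1$. So if $t_0$ is large, Lemma \ref{key} gives $\cK u_-\ge u_-$ on $(-\infty,s_0)$. Put $F=(u_--u)^+$.

In case (ii), let $u_+(s)=w_a(R-s)$ and $t=R-s$. By \eqref{lip}, \eqref{wa} and Lemma \ref{spine}(ii), removing the truncation in Lemma \ref{key} adds at most $Cw(t)e^{-ct^{1/8}}$. So if $t_0$ is large, $\cK u_+(s)+w(t)/t^2\le u_+(s)$ for $s<s_0$. Put $F=(u-u_+)^+$.

In both cases $F$ is bounded, vanishes on $[s_0,\infty)$, and satisfies $F(s)\le\hE_1[F(s+S_\rho)]$ by \eqref{lip}. A random walk with steps distributed as $S_\rho$ tends to $+\infty$, since $\mu>0$. Iterating the inequality gives $F=0$.
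\end{proof}

\subsection{Additional estimates: vertices with large local time}

\begin{proof}[Proof of Lemma \ref{count}]
Let $G(k)=\P_k(\cL_\ro\ge\beta)/k$. By \eqref{hyp2}, $\E_k[\cL_\ro^2]\le Ck^2$, and so
\begin{equation}\label{G}
G(k)\le C\beta^{-1}e^{-|\Lambda(k)-\omega|}.
\end{equation}

\emph{First moments.} We have $S_j+\omega-\Lambda(k)=(U_j-U_0)+(\omega-Y_j)$ under $\hP_k$. By Lemma \ref{mto} and \eqref{G},
\[
\E_k\Big[\sum_{x\in\cH\cap\cB}e^{\eta|V(x)+\omega-\Lambda(k)|}\Big]\le\frac{Ck}\beta\,\hE_k\Big[e^{\eta\sum_{j<\rho}|\Delta_j|}\sum_{j<\rho}e^{-|Y_j-\omega|/2}\Big]\le\frac{Ck(1+\omega)}\beta .
\]
The last step is the Cauchy--Schwarz inequality: by Lemma \ref{spine}(iii) and the Markov property, the second sum has second moment at most $C(1+\omega)^2$. This proves \eqref{cA}. Summing over all blocks, $\E_1[\sum_{x\in\cH}e^{-\eta(V(x)+\omega)}]$ is at most $C(1+\omega)\beta^{-1}\sum_{i\ge0}\hE_1[e^{-\eta S_\rho}]^i$. The series converges because $\mu>0$, and \eqref{cB} follows.

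For $L\ge1$, call $x$ \emph{low} if $\Lambda(N_y)<L$ for all $y\le x$, and let $Z_L$ be the number of low vertices in $\cH$. By Lemma \ref{mto} and the decomposition of $\hN$ into excursions from $1$,
\[
\P_1(Z_L\ne\#\cH)\le e^{1-L},\qquad \mathsf m(L):=\E_1[Z_L]=\frac1{P_L}\hE_1\Big[\sum_{j<\zeta}G(\hN_j)\Big]\le\frac{CL}\beta,
\]
where $\zeta=\min(\rho,\tau_L)$. The choice $L=1+\omega$ bounds $\P_1(\cH\ne\emptyset)$.

\emph{Reduction to $\mathsf m(L)$.} Let $L\ge1+\omega$. Splitting at time $\rho$ gives $\E_k[Z_L]\le CkL/\beta$ for all $k$. Group pairs of vertices according to their last common ancestor $x$, and use $\un_{\{\cL_x\ge\beta\}}\le\cL_x/\beta$. With Lemma \ref{spine}(iv),
\[
\E_1[Z_L^2]\le\frac{CL^2}{\beta^2}\E_1\Big[\sum_{x\text{ low}}\cL_x^2\Big]\le\frac{CL^2}{\beta^2P_L}\hE_1\Big[\sum_{j<\zeta}\hN_j\Big]\le\frac{CL^2e^L}{\beta^2}.
\]
Take $L_+=\log(\beta/\lambda_n)$ and $L_-=L_+-2\log\log n$. From $x-x^2\le1-e^{-x}\le x$ we get
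\[
\lambda_n\mathsf m(L_-)-C\lambda_n/\beta\le\E_1\big[1-e^{-\lambda_n\#\cH}\big]\le\lambda_n\mathsf m(L_+)+C\lambda_n/\beta .
\]
It remains to show that $\mathsf m(L)\sim4\mathfrak c(L-\omega)/(\sigma^2\beta)$ when $L\sim\alpha\log n$. If $\beta\equiv1$, then $G(k)=1/k$, and this follows from $P_L\sim\mu/L$ and monotone convergence.

\emph{The case $\beta\to\infty$.} Consider the measures
\[
\Pi_n=\frac1{P_L(L-\omega)}\hE_1\Big[\sum_{j<\zeta}\delta_{Y_j-\omega}\Big].
\]
The prefactor is bounded, so by Lemma \ref{spine}(iii) their masses on unit intervals are uniformly bounded. For fixed $t\in\R$, Dynkin's formula gives
\[
\hE_1\Big[\sum_{j<\zeta}\chi_{\omega+t}(\hN_j)\Big]=\hE_1[(Y_\zeta-\omega-t)^+]=P_L(L-\omega)+O(1/L).
\]
For fixed $k$, both terms in \eqref{chi} tend to $0$ as $\omega\to\infty$. By \eqref{chi}, Lemma \ref{spine}(ii) and dominated convergence, we may therefore replace $\chi_{\omega+t}(\hN_j)$ by $\chi(Y_j-\omega-t)$ at a cost $o(1)$. So every vague limit point $\Pi$ of $(\Pi_n)$ satisfies
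\begin{equation}\label{conv}
\int\chi(s-t)\,\Pi(ds)=1\qquad(t\in\R).
\end{equation}
Taking $t$ a large constant shows that $\Pi((1,2t))\ge c$. Since $G(k)=1/k$ when $\Lambda(k)\ge\omega+1$, we get $\mathsf m(L)\ge cL/\beta$. This settles the arithmetic case.

Let $V$ be non-arithmetic. The Fourier transform of $\chi$ is $(1-\hE[e^{i\xi S_1}])/\xi^2$, with value $\sigma^2/2$ at $0$, and it never vanishes. By Wiener's theorem the translates of $\chi$ span a dense subspace of $L^1(\R)$. By \eqref{conv}, the convolution of $\Pi-2\sigma^{-2}ds$ with any continuous function of compact support is a bounded function orthogonal to these translates. Hence $\Pi_n\to2\sigma^{-2}ds$ vaguely.

Under $\P_k$, $\cL_\ro/k\to1+W_\ro$ in probability. So if $\Lambda(k)-\omega\to s$, then $\beta G(k)\to e^{\gamma_E-s}\,\Pb(1+W_\ro\ge e^{\gamma_E-s})$, except for countably many $s$. With the domination \eqref{G},
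\[
\frac{\beta\,\mathsf m(L)}{L-\omega}\longrightarrow\frac2{\sigma^2}\int_\R e^{\gamma_E-s}\,\Pb\big(1+W_\ro\ge e^{\gamma_E-s}\big)\,ds=\frac2{\sigma^2}\Eb[1+W_\ro]=\frac4{\sigma^2}.\qedhere
\]
\end{proof}

\section*{Notations}

\begin{tabular}{ll}
$Q_n$, $\cA_n$, $\alpha$, $\mathfrak c$ & normalizations in the limit laws (Section 1.1)\\
$H_x$, $W_x$, $p_x$, $M_x$ & functions of the environment (Section 1.2)\\
$\Phi_n^\eps$, $\ell_n$ & optimized first moment and its generation cut-off, \eqref{Phi}\\
$g^\pm$, $f_h$, $T^k$ & perturbed constraints, $k$-th visit to $\ro^*$ (Section 1.3)\\
$N_x$, $\cZ$, $\cB$, $\cK$, $w_a$ & edge local times, blocks, operator, test functions (Section \ref{sec21})\\
$S$, $\hN$, $\rho$, $\mu$ & one-dimensional chain, return time, mean gain (Section \ref{sec21})\\
$\Lambda$, $Y$, $U$, $\tau_L$, $P_L$ & logarithmic coordinates of the chain (Section 4.1)
\end{tabular}

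\begin{thebibliography}{99}
\bibitem{AdR} E. A\"id\'ekon and L. de Raph\'elis. Scaling limit of the recurrent biased random walk on a Galton--Watson tree. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{AC} P. Andreoletti and X. Chen. Range and critical generations of a random walk on Galton--Watson trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).
\bibitem{AD} P. Andreoletti and R. Diel. The heavy range of randomly biased walks on trees. \emph{Stochastic Process. Appl.} 130 (2020).
\bibitem{AK} P. Andreoletti and A. Kagan. Generalized range of slow random walks on trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024). arXiv:2111.05029.
\bibitem{BBS} J. Berestycki, N. Berestycki and J. Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.} 41 (2013).
\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. \emph{Adv. in Appl. Probab.} 36 (2004).
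\bibitem{BM} P. Boutaud and P. Maillard. A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions. \emph{Electron. J. Probab.} 24 (2019).
\bibitem{BIM} D. Buraczewski, A. Iksanov and B. Mallein. On the derivative martingale in a branching random walk. \emph{Ann. Probab.} 49 (2021). arXiv:2002.05215.
\bibitem{Chen} X. Chen. Heavy range of the randomly biased walk on Galton--Watson trees in the slow movement regime. \emph{Stochastic Process. Appl.} 150 (2022).
\bibitem{FHS} G. Faraud, Y. Hu and Z. Shi. Almost sure convergence for stochastically biased random walks on trees. \emph{Probab. Theory Related Fields} 154 (2012).
\bibitem{HS16} Y. Hu and Z. Shi. The slow regime of randomly biased walks on trees. \emph{Ann. Probab.} 44 (2016).
\bibitem{HSmax} Y. Hu and Z. Shi. The maximal potential energy of biased random walks on trees. arXiv:1403.6799.
\bibitem{Lyons} R. Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.} 20 (1992).
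\bibitem{MS} P. Maillard and J. Schweinsberg. Yaglom-type limit theorems for branching Brownian motion with absorption. \emph{Ann. H. Lebesgue} 5 (2022).
\end{thebibliography}

\end{document}
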